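\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bb}{{\boldsymbol b}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Sharp Diffusion Approximation for Arbitrary Strategies\\ in the Online Increasing Subsequence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin and Seksenbayev proved that, for a class of self-similar strategies, the running maximum and the length of an increasing subsequence selected online from a Poisson sample of mean size $\nu$ converge after normalisation to a Gaussian diffusion. We show that under \emph{any} online strategy whose expected length is $g$ below the optimum, these processes lie within $O(\sqrt g+\nu^{-1/4}\log\nu)$ of that diffusion, in the quadratic Wasserstein distance for the uniform norm. Both terms are of the best possible order. We also find all the limits that can occur when $g$ stays bounded: the least gap needed to produce a given limit is an explicit multiple of its relative entropy. The approximation extends, with a weaker rate, to samples of fixed size.
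\end{abstract}

\section{Introduction}
Independent marks, uniform on $[0,1]$, arrive at the epochs of a Poisson process of rate $\nu$ on the time interval $[0,1]$. In the problem of Samuels and Steele \cite{SS} each mark must be accepted or rejected on arrival, the accepted marks must increase, and their expected number is to be made as large as possible. For a given strategy let $L(t)$ be the number of marks accepted by time $t$, and let $X(t)$ be the last of them ($0$ if there is none). Write $F(\nu)$ for the maximum of $\E L(1)$, and call
$$g:=F(\nu)-\E L(1)$$
the {\it gap} of the strategy.

The terminal length is well understood. The asymptotics $F(\nu)\sim\sqrt{2\nu}$ of \cite{SS} was sharpened by Bruss and Delbaen \cite{BD1}, and then by Gnedin and Seksenbayev \cite{GS1} to
\begin{equation}\label{Fexp}
F(\nu)=\sqrt{2\nu}-\tfrac1{12}\log\nu+c^*+O(\nu^{-1/2}).
\end{equation}
Central limit theorems for $L(1)$ are in \cite{BD2,GS1}, and for a sample of fixed size in \cite{ANS}. Recently Arlotto, Kuo and Xie \cite{AKX} showed, in the more general knapsack setting, that the total number of selections has the same normal limit under the optimal policy and under a reoptimised heuristic.

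This paper is about whole paths. Put $n:=\sqrt{2\nu}$ and
\begin{equation}\label{scale}
\tX(t):=\sqrt n\,(X(t)-t),\qquad \tL(t):=\sqrt n\,\big(L(t)/n-t\big),\qquad t\in[0,1].
\end{equation}
Let $W=(W_1,W_2)$ be a centred Brownian motion with covariance matrix $\Sigma$, and let $Y=(Y_1,Y_2)$ start from zero and solve
\begin{equation}\label{SDE}
\dd Y_1=-\frac{Y_1}{1-t}\,\dd t+\dd W_1,\quad \dd Y_2=-\frac{Y_1}{2(1-t)}\,\dd t+\dd W_2,\qquad
\Sigma:=\begin{pmatrix}4/3&1\\1&1\end{pmatrix}.
\end{equation}
Thus $Y_1$ is a Brownian bridge. Answering a question raised in \cite{BD2}, Gnedin and Seksenbayev \cite{GS2} proved that $(\tX,\tL)\Rightarrow Y$; see also \cite{GS3}. (Their normalisation differs from (\ref{scale}) by the factor $2^{1/4}$.) Their theorem, which is the strongest functional result we know of, concerns the {\it self-similar} strategies. Such a strategy accepts a mark $x'$ at time $t$, when the running maximum is $x$, if and only if
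\begin{equation}\label{ss}
0<x'-x\le(1-x)\,\delta\big(\nu(1-t)(1-x)\big),
\end{equation}
where $\delta:\mathbb R_+\to[0,1]$. The hypothesis in \cite{GS2} is
\begin{equation}\label{GSass}
\delta(w)=\sqrt{2/w}+O(1/w),\qquad w\to\infty,
\end{equation}
which the optimal strategy satisfies. The proof is by convergence of generators and gives no rate.

We remove all structural assumptions on the strategy and find the exact order of the error. Let
$$\cW:=\inf\Big(\E\sup_{t\in[0,1]}|(\tX,\tL)(t)-Y(t)|^2\Big)^{1/2},$$
the infimum being over all couplings. The main result (Theorem \ref{main}) states that
$$c\,\nu^{-1/4}\log\nu\ \le\ \cW\ \le\ C\big(\sqrt g+\nu^{-1/4}\log\nu\big)$$
for large $\nu$ and every strategy, and that the upper bound is attained up to a constant for every value of $g$. The strategy may be randomised, may depend on the entire history, and may accept marks from sets of any shape. Under (\ref{ss}) and (\ref{GSass}) the error is of exact order $\nu^{-1/4}\log\nu$ and has an exponential tail. For convergence alone, the remainder in (\ref{GSass}) can be relaxed to $o(w^{-3/4})$, but not to $O(w^{-3/4})$.

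A vanishing gap therefore forces the limit $Y$. A bounded gap does not, and Theorem \ref{entropy} describes all the limits that can then arise. For instance, the least asymptotic gap with which $\tX$ can converge to a prescribed law is one third of the entropy of that law relative to the bridge $Y_1$. Theorem \ref{fixed} transfers the upper bound, with a weaker rate, to a sample of fixed size.

The proofs use the square root of the area still available for selection, and the associated change of time. Both are taken from \cite{GS1}. The new observation is that in these coordinates the linear map which sends $W$ to $Y$ describes the selection process {\it exactly}, whatever the strategy. This map is bounded in the uniform norm, so the pole at $t=1$ does no harm. We combine it with Kurtz's method \cite{Kurtz} of applying a strong approximation under a random time change.

\vskip0.2cm
{\it Notation.} We assume $\nu\ge2$, so that $n\ge 2$. For vectors $|\cdot|$ is the maximum norm, and $\|\cdot\|$ is the supremum of $|\cdot|$ over the time interval. The positive constants $c,C$ may change from line to line, and are absolute unless stated otherwise. A sequence of processes is $C$-tight if it is tight in the Skorokhod space and all its limit points are continuous.

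\section{Selection strategies}
The observations form a Poisson random measure of intensity $\nu$ on $[0,1]^2$. The filtration is generated by the observations and by an independent randomiser, which is known at time $0$. A {\it strategy} is a predictable function $\alpha(t,x)\in\{0,1\}$ that vanishes for $x\le X(t-)$. An atom $(t,x)$ is selected if and only if $\alpha(t,x)=1$.

\subsection{The value function}
We use the following known facts. The function $F$ is increasing, concave and continuously differentiable, $F(0)=0$, $F(\nu)\le\sqrt{2\nu}$, and
\begin{equation}\label{DP0}
F'(\nu)=\int_0^1\big(1+F(\nu(1-x))-F(\nu)\big)_+\,\dd x,
\end{equation}
see \cite{BD1}. Further, $v(z):=F(z^2/2)$ satisfies
\begin{equation}\label{vprime}
v'(z)=1+O(1/z),\qquad z\to\infty,
\end{equation}
see \cite{GS1} (Section 7 of the arXiv version, where the variable is $z/\sqrt2$).

Set $\phi_z(j):=1+v(z-j)-v(z)$ for $0\le j\le z$. The substitution $1-x=(1-j/z)^2$ turns (\ref{DP0}) into
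\begin{equation}\label{DP}
\tfrac12v'(z)=\int_0^z\phi_z(j)_+\,(1-j/z)\,\dd j.
\end{equation}
The function $\phi_z$ decreases from $\phi_z(0)=1$, and by (\ref{vprime}) its slope on $[0,z/2]$ is $-1+O(1/z)$. Hence there is $z_0\ge4$ such that for $z\ge z_0$ it has a unique zero $\theta^*=\theta^*(z)=1+O(1/z)$, which lies in $[\frac12,\frac32]$, and
\begin{equation}\label{phi}
|\phi_z(j)|=(1+O(1/z))\,|j-\theta^*|\ \ (j\le z/2),\qquad |\phi_z(j)|\ge\tfrac14|j-\theta^*|\ \ (j\le z).
\end{equation}

\subsection{An exact linear representation}
Stretch both axes by the factor $n$, so that the observations have intensity $1/2$ on $[0,n]^2$. For $s\in[0,n]$ put
$$x(s):=nX(s/n),\quad \ell(s):=L(s/n),\quad \tau(s):=n-s,\quad y:=n-x,\quad z:=\sqrt{\tau y}.$$
Call an atom $(s,x')$ with $x'>x(s-)$ an {\it offer}. Its {\it price} $j:=z(s-)-\sqrt{\tau(n-x')}$ is the amount by which $z$ falls if the offer is accepted. Since $n-x'=(z-j)^2/\tau$, offers have intensity
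\begin{equation}\label{offers}
(z/\tau)(1-j/z)_+\,\dd s\,\dd j.
\end{equation}
Between selections $z'=-z/(2\tau)$. Let $J(s)$ be the total price of the offers accepted by time $s$. Then
\begin{equation}\label{zA}
z=n-\tfrac12A-J,\qquad\text{where}\quad A(s):=\int_0^s\frac{z(r)}{\tau(r)}\,\dd r.
\end{equation}
In particular $T:=A(n)\le2n$. The {\it driving process} of the strategy is
$$f=(f_1,f_2):=(2J-A,\ \ell-A).$$

For a c\`adl\`ag function $w=(w_1,w_2)$ on $[0,n]$ define
$$\cK w_1(s):=\tau(s)\int_0^s\frac{w_1(r)}{\tau(r)^2}\,\dd r,\qquad \Phi w:=\big(w_1-\cK w_1,\ w_2-\tfrac12\cK w_1\big),$$
with $\cK w_1(n):=w_1(n-)$ by continuity. The kernel of $\cK$ has mass $1-\tau(s)/n\le 1$, so
\begin{equation}\label{norm}
\|\cK w_1\|\le\|w_1\|,\qquad\|\Phi w\|\le2\|w\|.
\end{equation}
The function $q=\cK w_1$ is the unique solution of $q'=(w_1-q)/\tau$, $q(0)=0$. We keep the symbols $\cK,\Phi$ for the interval $[0,1]$, as these operators commute with rescaling. Then (\ref{SDE}) says that $Y=\Phi W$.

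\begin{lemma}\label{linear}
Let $\xi:=2(\tau-z)$ and $Q:=(\sqrt\tau-\sqrt y)^2$, so that $Q=\xi^2/(4\tau)$ for $s<n$. Under every strategy
\begin{equation}\label{exact}
A=s-\tfrac12\cK f_1,\qquad(\xi,\ \ell-s)=\Phi f,\qquad x-s=\xi-Q.
\end{equation}
Moreover, for every $h>0$ (with $\sup\varnothing=0$),
\begin{equation}\label{Qbound}
\|Q\|\le2h+2\sup_{s:\,\tau(s)\ge h}Q(s).
\end{equation}
\end{lemma}
\begin{proof}
Put $q:=2(s-A)$. By (\ref{zA}), $\xi=f_1-q$ and $q'=2(1-z/\tau)=\xi/\tau$. Hence $q=\cK f_1$. Since $\ell-s=f_2-q/2$, the first two identities follow. The third holds because $\xi-Q=\tau-y$.

We have $Q\le\max(\tau,y)\le n$, which settles (\ref{Qbound}) for $h>n$. Let $h\le n$ and $\tau(s)<h$. As $y$ is nonincreasing, $Q(s)\le\max(h,y(n-h))$, and $y(n-h)\le(\sqrt h+\sqrt{Q(n-h)})^2\le2h+2Q(n-h)$.
\end{proof}

\subsection{Operational time}
The process $A$ is adapted, continuous and strictly increasing, and we take $u=A(s)$ as a new clock. Let $Z(u):=z(A^{-1}(u))$ for $u\le T$ and $Z(u):=0$ afterwards. In intensities, $Z$ stands for $Z(u-)$. Before $T$ the process $Z$ falls at speed $1/2$ and has only downward jumps, so for every $\varphi\ge0$
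\begin{equation}\label{occup}
\int_0^T\varphi(Z(u))\,\dd u\le2\int_0^n\varphi(z)\,\dd z.
\end{equation}
In particular $\int_0^T(1+Z)^{-1}\dd u\le C\log n$.

By (\ref{offers}), in the time-changed filtration the offers $(u,j)$ have intensity
$$k(u,j):=(1-j/Z)_+\,1(u<T).$$
The accepted offers have intensity $\alpha k$, where $\alpha=\alpha(u,j)$ is the strategy in the new coordinates. Take an independent unit Poisson process on $\mathbb R_+^2\times[0,1]$, and for each of its atoms $(u,j,r)$ with $r>k(u,j)$ call $(u,j)$ a {\it phantom}. Phantoms are never selected. In the enlarged filtration $({\cal G}_u)$, offers and phantoms together form a point process $\eta$ with compensator $\dd u\,\dd j$. By Watanabe's characterisation (\cite{JS}, Theorem II.4.8), $\eta$ is a unit Poisson process on $\mathbb R_+^2$ relative to $({\cal G}_u)$. Therefore
\begin{equation}\label{M}
M(u):=\int_{[0,u]\times[0,1]}(2j,1)\,\eta(\dd u'\,\dd j)-(u,u)
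\end{equation}
is a centred compound Poisson process with covariance $u\Sigma$. Its law does not depend on the strategy or on $n$.

Call an atom $(u,j)$ of $\eta$ with $u<T$ a {\it mismatch} if it is selected and $j>1$, or if it is not selected and $j\le1$. Give it the sign $+$ in the first case and $-$ in the second. Mismatches have intensity
$$m(u,j):=|\alpha k-1(j\le1)|\,1(u<T),$$
and by the definitions
\begin{equation}\label{fM}
f(s)-M(A(s))=\sum_{\text{mismatches},\ u\le A(s)}\pm(2j,1).
\end{equation}
Consequently
\begin{equation}\label{R}
\|f-M\circ A\|\le R:=\sum_{\text{mismatches}}(1+2j).
\end{equation}

\section{Mismatches and the optimality gap}

\subsection{Arbitrary strategies}
The optimal decision in the current state is $\alpha^*(u,j):=1(\phi_Z(j)>0)$. Define
$$m^*:=|\alpha-\alpha^*|\,k,\qquad\lambda(u):=\int_0^Z|\phi_Z(j)|\,m^*(u,j)\,\dd j,\qquad G:=\int_0^T\lambda(u)\,\dd u.$$
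The first assertion below is the usual martingale form of the optimality principle.

\begin{lemma}\label{loss}
$\E G=g$ and $\E G^2\le2ng$.
\end{lemma}
\begin{proof}
Consider the sum of $v(Z(u))$ and the number of selections made by operational time $u$. It starts at $F(\nu)$ and equals $L(1)$ for $u\ge T$. It jumps by $\phi_Z(j)$ at a selection, and otherwise has derivative $-v'(Z)/2$ before $T$. By (\ref{DP}) its compensator has density $\int\phi_Z(\alpha-\alpha^*)k\,\dd j=-\lambda$. For fixed $n$ the jumps and the rates are bounded, so the compensated process is a martingale. This gives $\E G=g$, and also $\E\{\int_u^\infty\lambda\mid{\cal G}_u\}\le v(Z(u))\le n$. Hence
$$\E G^2=2\,\E\int_0^\infty\lambda(u)\,\E\Big\{\int_u^\infty\lambda\,\Big|\,{\cal G}_u\Big\}\,\dd u\le2ng.\qedhere$$
\end{proof}

We record two estimates valid for $Z\ge z_0$. Let $\mu_+$ and $\mu_-$ be the integrals of $m^*$ over $j>\theta^*$ and over $j<\theta^*$. Since $0\le m^*\le1$, the integral of $|j-\theta^*|\,m^*$ is least when these masses are packed next to $\theta^*$. Thus
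\begin{equation}\label{bath}
\int|j-\theta^*|\,m^*\,\dd j\ge\tfrac12(\mu_+^2+\mu_-^2),
\end{equation}
and the same holds with all three integrals restricted to $j\le2$. Secondly, $\alpha^*k-1(j\le1)$ vanishes for $j>2$, and because $\theta^*=1+O(1/Z)$,
\begin{equation}\label{mm}
\int|m-m^*|\,\dd j\le\int_0^2|\alpha^*k-1(j\le1)|\,\dd j\le C/Z.
\end{equation}

\begin{lemma}\label{mis}
For $u<T$ and $p=1,2$,
\begin{equation}\label{mbounds}
\int m\,\dd j\le C\Big(\sqrt\lambda+\frac1{1+Z}\Big),\qquad\int|j-1|^p\,m\,\dd j\le C\Big(n^{p-1}\lambda+\frac1{1+Z}\Big).
\end{equation}
Consequently $\E R^2\le C(ng+\log^2n)$.
\end{lemma}
\begin{proof}
If $Z<z_0$, then $m\le1(j\le z_0)$ and the integrals are bounded. Let $Z\ge z_0$. By (\ref{phi}), $\int|j-\theta^*|\,m^*\dd j\le4\lambda$, so (\ref{bath}) gives $\int m^*\dd j\le4\sqrt\lambda$. It follows that
$$\int|j-1|\,m^*\dd j\le4\lambda+C\sqrt\lambda/Z\le C(\lambda+1/Z).$$
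Together with (\ref{mm}) this proves the first bound and the case $p=1$. For $p=2$, use $(j-1)^2\le|j-1|$ when $j\le2$. When $j>2$, use $m=m^*$ and $(j-1)^2\le2n|j-\theta^*|$ on the support of $m^*$.

Let $\widehat R:=\iint(1+2j)\,m\,\dd j\,\dd u$ be the total compensator of $R$. We have $1+2j\le3+2|j-1|$ and $\int_0^T\sqrt\lambda\,\dd u\le\sqrt{2nG}$. So (\ref{mbounds}) and (\ref{occup}) give
$$\widehat R\le C(\sqrt{nG}+G+\log n),$$
$$\E(R-\widehat R)^2=\E\iint(1+2j)^2m\,\dd j\,\dd u\le C\,\E(\sqrt{nG}+nG+\log n).$$
It remains to apply Lemma \ref{loss}.
\end{proof}

\subsection{Self-similar strategies}
For a strategy (\ref{ss}) put
$$\rho(\nu):=\int_0^\nu\big|\delta(w)-\sqrt{2/w}\,\big|\,\dd w.$$

\begin{lemma}\label{misss}
If $\kappa:=\sup_w\sqrt w\,\delta(w)<\infty$, then $\log\E e^R\le C(\rho(\nu)+\log n)$, where $C$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
The strategy accepts the offers with $j\le\theta(Z)$, where $\theta(z):=z(1-\sqrt{1-\delta})$ and $\delta=\delta(z^2/2)$. We have $\theta(z)\le z\delta\le\min(z,\sqrt2\kappa)$ and $|\theta(z)-z\delta/2|\le z\delta^2/2\le C/(1+z)$. Therefore
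$$\int m\,\dd j\le|\theta(Z)-1|+\frac{\theta(Z)^2}{2Z}\le\Big|\frac Z2\,\delta(Z^2/2)-1\Big|+\frac C{1+Z}.$$
By (\ref{occup}) and the substitution $w=z^2/2$, we get $\iint m\,\dd j\,\dd u\le\rho(\nu)+C\log n$ almost surely. The prices of mismatches are bounded, and the exponential supermartingale gives $\E\exp\{R-\iint(e^{1+2j}-1)\,m\,\dd j\,\dd u\}\le1$. The claim follows.
\end{proof}

\section{Coupling with the diffusion}
In this section $W$ and $Y=\Phi W$ are defined on $[0,n]$. Call a nonnegative variable $\Gamma=\Gamma_n$ {\it logarithmic} if $\E e^{c\Gamma}\le n^C$ for all $n\ge2$, with absolute $c,C$. Then $\E\Gamma^2\le C\log^2n$. Sums of boundedly many logarithmic variables, and their constant multiples, are logarithmic. So is the maximum of $O(n)$ variables that have a uniformly bounded exponential moment.

\subsection{The Poisson noise}
We use Zaitsev's multidimensional form \cite{Zaitsev} of the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}. It states that centred i.i.d.\ random vectors with a finite exponential moment can be coupled with i.i.d.\ centred Gaussian vectors of the same covariance, so that the largest discrepancy $\Delta$ among the first $N\ge2$ partial sums satisfies $\E e^{c\Delta}\le N^C$. Here $c,C$ depend only on the distribution.

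Apply this to the unit increments of $M$, and interpolate the Gaussian sums to a Brownian motion $B$ with covariance $\Sigma$. The oscillations of $M$ and $B$ over unit intervals have exponential moments, so
$$\Gamma_1:=\sup_{u\le2n}|M(u)-B(u)|$$
is logarithmic. The variable
$$\Gamma_2:=\sup_{u,u'\le2n}\big\{|B(u)-B(u')|-|u-u'|\big\}$$
is also logarithmic. Indeed, the variables $\zeta_i:=\sup_{h\ge0}\{|B(i+h)-B(i)|-h\}$ are identically distributed and have an exponential tail. Comparing both values of $B$ with its value at the integer part of $u\wedge u'$ gives $\Gamma_2\le2+2\max_{0\le i\le2n}\zeta_i$.

\subsection{A clock for the Gaussian process}
We next equip $W$ with a clock that imitates (\ref{exact}) and (\ref{R}).

\begin{lemma}\label{clock}
One can define together with $W$ a Brownian motion $B$ with covariance $\Sigma$ and a random function $\widehat A:[0,n]\to[0,2n]$ such that
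$$\Gamma_3:=\|\widehat A-s+\tfrac12\cK W_1\|,\qquad\Gamma_4:=\|W-B\circ\widehat A\|,\qquad\Gamma_5:=\sup_{\tau\ge1}Y_1^2/\tau$$
are logarithmic.
\end{lemma}
\begin{proof}
The process $U(s):=Y_1(s)/\tau(s)=\int_0^s\tau^{-1}\dd W_1$, $s<n$, is a Gaussian martingale with variance at most $4/(3\tau)$, and $\cK W_1(s)=\int_0^sU$. By the reflection principle, the suprema of $\tau U^2$ over the blocks $2^i\le\tau\le2^{i+1}$ have a uniformly bounded exponential moment. Hence $\Gamma_5$ is logarithmic.

We claim that
$$\Theta:=\int_0^{n-1}U^2\,\dd s+\int_{n-1}^n|U|\,\dd s$$
is logarithmic. The second term is an average of $2|\sqrt\tau\,U|$ with respect to the probability measure $\dd\tau/(2\sqrt\tau)$ on $[0,1]$. By Jensen's inequality its exponential moments are bounded in $n$. For the first term, regard $U$ as a Gaussian element of $L^2[0,n-1]$. Its covariance operator has trace at most $\frac43\log n$, and equals $\frac43{\cal H}{\cal H}^*$, where ${\cal H}\varphi(s)=\int_0^s\varphi/\tau$. In the variable $\tau$, the operator ${\cal H}^*$ is a restriction of Hardy's averaging operator, whose norm is $2$. So the eigenvalues $\kappa_i$ of the covariance operator are at most $16/3$, and
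$$\E\exp\Big\{\frac1{32}\int_0^{n-1}U^2\,\dd s\Big\}=\prod_i(1-\kappa_i/16)^{-1/2}\le\exp\Big\{\sum_i\kappa_i/16\Big\}\le n^{1/12}.$$
This proves the claim.

Now put $a:=1-\frac12\max(-1,\min(U,1))$ on $[0,n)$. Continue $W$ beyond $n$, and put $a:=1$ there. Define
$$\widehat A(s):=\int_0^sa,\qquad B(u):=\int_0^{\widehat A^{-1}(u)}\sqrt a\,\dd W.$$
Since $\frac12\le a\le\frac32$, we have $\widehat A(n)\le2n$. By L\'evy's characterisation $B$ is a Brownian motion with covariance $\Sigma$. Both $|a-1+U/2|$ and $(\sqrt a-1)^2$ are at most $\min(|U|,U^2)$. The first bound gives $\Gamma_3\le\Theta$. By the second, each coordinate $S$ of $B\circ\widehat A-W=\int(\sqrt a-1)\,\dd W$ is a continuous martingale with $\langle S\rangle(n)\le\frac43\Theta$. As $\prob(\sup(\pm S-\langle S\rangle/2)>r)\le e^{-r}$, the variable $\Gamma_4$ is logarithmic.
\end{proof}

\subsection{Comparison of the clocks}
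Glue three joint laws along their common marginals: that of the selection process and $M$, that of $(M,B)$, and that of $(B,W,\widehat A)$. The comparison that follows is pathwise, so the coupling need not respect any filtration.

\begin{lemma}\label{path}
Under this coupling $\|(x-s,\ \ell-s)-Y\|\le16R+\Gamma$, where $\Gamma$ is logarithmic, uniformly over all strategies.
\end{lemma}
\begin{proof}
Let $D:=\|f-W\|$, which is finite. By (\ref{exact}) and (\ref{norm}),
$$\|A-\widehat A\|\le\tfrac12D+\Gamma_3.$$
Passing from $f$ to $W$ through $M\circ A$, $B\circ A$ and $B\circ\widehat A$, and using (\ref{R}), we find
$$D\le R+\Gamma_1+\big(\Gamma_2+\|A-\widehat A\|\big)+\Gamma_4.$$
Therefore $D\le2(R+\Gamma_1+\Gamma_2+\Gamma_3+\Gamma_4)$.

By (\ref{exact}) and (\ref{norm}) again, $\|(\xi,\ell-s)-Y\|\le2D$. For $\tau\ge h:=D+1$ this gives
$$Q=\frac{\xi^2}{4\tau}\le\frac{Y_1^2}{2\tau}+\frac{2D^2}\tau\le\tfrac12\Gamma_5+2D.$$
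So $\|Q\|\le6D+\Gamma_5+2$ by (\ref{Qbound}), and the norm in the statement is at most $8D+\Gamma_5+2$.
\end{proof}

\section{Main result}

\begin{thm}\label{main}
Let $(\tX,\tL)$ be the processes {\rm(\ref{scale})} and let $Y$ be the diffusion {\rm(\ref{SDE})}.
\begin{itemize}
\item[\rm(i)] For every $\nu\ge2$ and every strategy, with gap $g$,
$$\cW\le C\big(\sqrt g+\nu^{-1/4}\log\nu\big).$$
In particular, $(\tX,\tL)\Rightarrow Y$ in $D[0,1]$ whenever $\nu\to\infty$ and $g\to0$.
\item[\rm(ii)] For a self-similar strategy with $\kappa=\sup_w\sqrt w\,\delta(w)<\infty$ there is, for each $\nu\ge 2$, a coupling such that
$$\prob\Big(\|(\tX,\tL)-Y\|>C\nu^{-1/4}\big(\rho(\nu)+\log\nu+r\big)\Big)\le e^{-r},\qquad r\ge0,$$
where $C$ depends only on $\kappa$.
\item[\rm(iii)] As $\nu\to\infty$, uniformly over all strategies and all couplings,
$$\prob\big(\|\tX-Y_1\|\ge c\,\nu^{-1/4}\log\nu\big)\to1.$$
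For every $g\in[0,F(\nu)]$ there is a strategy with gap $g$ and $\cW\ge\sqrt g$.
\end{itemize}
\end{thm}
\begin{proof}
Rescale Lemma \ref{path} to $[0,1]$, which divides the error by $\sqrt n$. Then (i) follows from Lemma \ref{mis}. Part (ii) follows from Lemma \ref{misss}, the Cauchy--Schwarz inequality and Markov's inequality.

For (iii) we use the classical argument with increments of Erd\H os--R\'enyi type \cite{ER}. Work on $[0,n]$ and put $h:=\frac18\log n$. In law, $Y_1(s)=W_1(s)-sW_1(n)/n$. For large $n$, each of the $\lfloor n/h\rfloor$ independent increments of $W_1$ over consecutive intervals of length $h$ is below $-3h$ with probability at least $e^{-4h}=n^{-1/2}$. Also $|W_1(n)|\le n$ with probability tending to one. Hence, with probability tending to one, $Y_1$ falls by at least $2h$ over some interval of length $h$. Over the same interval $x(s)-s$ falls by at most $h$, because $x$ is nondecreasing. On this event $\|x-s-Y_1\|\ge h/2$.

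Finally, consider the strategy that rejects everything with probability $g/F(\nu)$, and otherwise acts optimally. Its gap is $g$. In the first case $\tX(1)=-\sqrt n$, while $Y_1(1)=0$ always. So $\cW^2\ge ng/F(\nu)\ge g$.
\end{proof}

Under (\ref{GSass}) we have $\rho(\nu)=O(\log\nu)$. Thus for all the strategies treated in \cite{GS2}, including the optimal one, $\cW$ is of exact order $\nu^{-1/4}\log\nu$. By (ii), weak convergence to $Y$ persists when $\delta(w)=\sqrt{2/w}+o(w^{-3/4})$.

The last condition cannot be weakened to $O(w^{-3/4})$. Let $\delta(w)=\min(1,\sqrt{2/w}+w^{-3/4})$. Then $\rho(\nu)=O(\sqrt n)$, so $\E\|f\|^2=O(n)$ by (\ref{R}) and Lemma \ref{misss}. By (\ref{exact}), $\E A(n/2)\sim n/2$, and $\E Q(s)=O(1)$ for $s\le n/2$. In operational time the compensator of $f_2$ has density
$$\theta(Z)-\theta(Z)^2/(2Z)-1\ge c\,n^{-1/2}-C/(1+Z),$$
so $\E f_2(n/2)\ge c\sqrt n$ for large $n$. Now $f_2=\ell-s+\frac12\int_0^s\xi/\tau$. Hence the mean of
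$$\tL(1/2)+\frac12\int_0^{1/2}\frac{\tX(t)}{1-t}\,\dd t$$
stays away from zero, while by (ii) this variable is bounded in $L^2$. The same functional of $Y$ equals $W_2(1/2)$ and is centred. So $(\tX,\tL)$ does not converge to $Y$.

\section{Limits under a bounded gap}
Write $H(\cdot\,|\,\cdot)$ for relative entropy and $P_V$ for the law of a process $V$. For a law $P$ on continuous paths $w:[0,1]\to\mathbb R^2$ define
$$I(P):=\begin{cases}\frac14H(P\,|\,P_Y)&\text{if $2w_2-w_1$ is a $P$-martingale in the filtration of $w$},\\ \infty&\text{otherwise.}\end{cases}$$
We shall show that $I(P)$ is the least asymptotic gap compatible with the limit $P$.

\subsection{The drift created by a strategy}
Let $\bb:=(2,1)$. For $u\ge0$ and $t\in[0,2]$ put
$$\epsilon(u):=1(Z\ge n^{1/4})\int_0^2(\alpha-\alpha^*)k\,\dd j,\qquad\beta_n(t):=\sqrt n\,\epsilon(nt),$$
$$\tM(t):=M(nt)/\sqrt n,\qquad V_n(t):=\tM(t)+\bb\int_0^t\beta_n.$$
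By Donsker's theorem $\tM\Rightarrow W$.

\begin{lemma}\label{drift}
Let $n\to\infty$ with $g$ bounded. Then $\frac12\E\int_0^2\beta_n^2\le(1+o(1))g$, and the processes $V_n$ are $C$-tight. Moreover, in probability, $T/n\to1$ and
$$\sup_{t\le1}|(\tX,\tL)(t)-\Phi V_n(t)|\to0.$$
\end{lemma}
\begin{proof}
The difference $\alpha-\alpha^*$ is nonnegative for $j>\theta^*$ and nonpositive for $j<\theta^*$. So (\ref{phi}) and (\ref{bath}), restricted to $j\le2$, give $\lambda\ge(1-O(n^{-1/4}))\,\epsilon^2/2$. With Lemma \ref{loss} this proves the first assertion. The Cauchy--Schwarz inequality then gives $C$-tightness.

We now make three replacements in the sum (\ref{fM}).
\begin{itemize}
\item Replace each $(2j,1)$ by $\bb\,1(j\le2)$. A term changes by at most $4|j-1|$, so by (\ref{mbounds}) the total change has mean $O(\log n)$.
\item Replace the signed count of mismatches with $j\le2$ by its compensator, which has density $\int_0^2(\alpha k-1(j\le1))\,\dd j$ before $T$. The difference is a martingale with variance at most $\E\iint m\,\dd j\,\dd u=O(\sqrt n)$. By Doob's inequality its supremum is $O_P(n^{1/4})$.
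\item Replace this density by $\epsilon$. By (\ref{mm}) and (\ref{occup}) the integral changes by $O(\log n+n^{1/4})$.
\end{itemize}
Thus $f(nt)/\sqrt n=V_n(A(nt)/n)+o_P(1)$ uniformly in $t\le1$. In particular $\|f\|=O_P(\sqrt n)$. By (\ref{exact}), $A(nt)/n\to t$ uniformly in probability, and so $T/n\to1$. By $C$-tightness, $f(nt)/\sqrt n=V_n(t)+o_P(1)$ uniformly in $t\le 1$.

In view of (\ref{exact}), it remains to show that $\|Q\|=o_P(\sqrt n)$. The processes $\xi(nt)/\sqrt n$ are $C$-tight and vanish at $t=1$. Hence $\Delta:=\sup_{\tau\le n^{3/4}}|\xi|=o_P(\sqrt n)$. For $\tau\ge h:=\Delta+1$ we have $Q\le\Delta+n^{-3/4}\|\xi\|^2=o_P(\sqrt n)$, and (\ref{Qbound}) completes the proof.
\end{proof}

\subsection{The gap as a relative entropy}
We need two facts that go back to F\"ollmer; see \cite{Lehec}, Proposition 1 and Theorem 2. First, let $W$ be a Brownian motion with covariance $\Sigma$ in some filtration, and let $V=W+\int\gamma$ with $\gamma$ adapted. Then
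\begin{equation}\label{Follmer}
H(P_V\,|\,P_W)\le\frac12\,\E\int_0^1\gamma\,\Sigma^{-1}\gamma^T\,\dd t.
\end{equation}
Secondly, every process $V$ with $H(P_V|P_W)<\infty$ has such a decomposition in its own filtration, with equality in (\ref{Follmer}). Both facts hold in any dimension.

\begin{thm}\label{entropy}
Let $\nu\to\infty$.
\begin{itemize}
\item[\rm(i)] Along any sequence of strategies with bounded gaps, $(\tX,\tL)$ is $C$-tight. If it converges in law to $P$, then $\liminf g\ge I(P)$.
\item[\rm(ii)] If $I(P)<\infty$, there are strategies under which $(\tX,\tL)$ converges in law to $P$ and $g\to I(P)$.
\item[\rm(iii)] Both statements hold for $\tX$ alone, with $I(P)$ replaced by $\frac13H(P\,|\,P_{Y_1})$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Tightness follows from Lemma \ref{drift}. Pass to a subsequence along which $g$ tends to its lower limit and $(\tM,\int\beta_n)$ converges in law. The Cameron--Martin norm is lower semicontinuous under uniform convergence. So the limit has the form $(W,\int\beta)$, with $\frac12\E\int_0^1\beta^2\le\liminf g$. The increments of $\tM$ after time $t$ are independent of ${\cal G}_{nt}$. Hence $W$ is a Brownian motion in the filtration of $(W,\int\beta)$.

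By Lemma \ref{drift}, $P$ is the law of $\Phi V$, where $V=W+\bb\int\beta$. The process $2(\Phi V)_2-(\Phi V)_1=2W_2-W_1$ is a martingale, also in the smaller filtration of $\Phi V$. Since $\bb\Sigma^{-1}\bb^T=4$, inequality (\ref{Follmer}) gives
$$H(P\,|\,P_Y)\le H(P_V\,|\,P_W)\le2\,\E\int_0^1\beta^2\le4\liminf g.$$

(ii) Let $V$ have density $(\dd P/\dd P_Y)\circ\Phi$ with respect to $P_W$. Then $\Phi V$ has law $P$, and $H(P_V|P_W)=H(P|P_Y)$. The processes $V$ and $\Phi V$ generate the same filtration, since (\ref{SDE}) can be solved for the driving path. So $2V_2-V_1$ is a martingale in this filtration. In F\"ollmer's decomposition of $V$, the process $\int(2\gamma_2-\gamma_1)$ is then a continuous martingale of finite variation, and it vanishes. Thus
$$V=W+\bb\int\beta,\qquad\frac12\,\E\int_0^1\beta^2=I(P).$$
By (i), it suffices to find strategies with $(\tX,\tL)\Rightarrow\Phi V$ and $\limsup g\le\frac12\E\int\beta^2$.

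We first simplify $\beta$, as is customary in stochastic control (cf.\ \cite{KD}). By a diagonal argument we may replace $\beta$ by approximations in $L^2(\prob\otimes\dd t)$. So assume that $\beta=\sum_{i<r}\chi_i1_{(t_i,t_{i+1}]}$, where $0=t_0<\dots<t_r<1$ and $\chi_i$ is bounded and known at time $t_i$. The increments of $W$ after $t_i$ are independent of $(W|_{[0,t_i]},\chi_0,\dots,\chi_i)$. Successive conditional quantile transforms therefore let us write $\chi_i=h_i(\upsilon,W|_{[0,t_i]})$ without changing the joint law, where $\upsilon$ is uniform on $[0,1]^r$ and independent of $W$. After one more approximation in $L^2$, each $h_i$ is a bounded continuous function of $\upsilon$ and of finitely many values of $W$ on $[0,t_i]$.

Now we define the strategy. Take $\upsilon$ as its randomiser. Let $M^\circ$ be given by (\ref{M}) with the phantoms left out, so that $M^\circ$ is observable, and put
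$$\chi^{(n)}(t):=\sum_{i<r}h_i\big(\upsilon,\ M^\circ(n\,\cdot)/\sqrt n\big)\,1_{(t_i,t_{i+1}]}(t).$$
While $Z\ge n^{1/4}$, accept the offer $(u,j)$ if and only if
$$j\le\theta^*(Z)+n^{-1/2}\chi^{(n)}(u/n).$$
Afterwards act optimally. By (\ref{phi}) and Lemma \ref{loss},
$$g\le(1+o(1))\,\tfrac12\,\E\int_0^1(\chi^{(n)})^2.$$
This is bounded, so Lemma \ref{drift} applies.

With probability tending to one, $T>nt_r+2n^{1/4}$. On this event $Z\ge n^{1/4}$ on $[0,nt_r]$, and so $\beta_n=(1+O(n^{-1/4}))\chi^{(n)}$. By (\ref{occup}), the expected number of phantoms with $j\le1$ and $u<T$ is $O(\log n)$. Hence $M^\circ-M=o_P(\sqrt n)$ uniformly on $[0,nt_r]$. Finally, $\upsilon$ is ${\cal G}_0$-measurable and hence independent of $M$. The continuous mapping theorem now gives $V_n\Rightarrow V$ and $\E\int(\chi^{(n)})^2\to\E\int\beta^2$, as required.

(iii) The first coordinate of $\Phi V$ depends only on $V_1=W_1+2\int\beta$. For this process the right-hand side of (\ref{Follmer}) is $\frac12\cdot\frac34\,\E\int(2\beta)^2=3\cdot\frac12\E\int\beta^2$. The lower bound follows as in (i). For the converse, take the one-dimensional F\"ollmer decomposition of $V_1$, complete $W_1$ to $W$ with an independent Brownian motion, and use the strategies constructed in (ii).
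\end{proof}

For example, let ${\cal E}$ be a set of paths to which $Y_1$ gives probability $p>0$. The running maximum can be made to converge to the bridge conditioned on ${\cal E}$, and the least asymptotic cost of doing so is $\frac13\log(1/p)$ selections. So non-Gaussian limits occur with arbitrarily small positive limiting gap. In particular, the condition $g\to0$ in Theorem \ref{main}(i) cannot be replaced by $\limsup g\le\varepsilon$ for any $\varepsilon>0$.

\section{Fixed sample size}
Suppose now that exactly $N\ge2$ uniform marks are observed, at times $i/N$. Let $F_N$ be the optimal expected length, and let $g:=F_N-\E L(1)$. Define $(\tX,\tL)$ by (\ref{scale}) with $n=\sqrt{2N}$.

\begin{thm}\label{fixed}
We have $0\le F_N-F(N)\le CN^{-1/4}\log N$. For every strategy in the problem with $N$ observations,
$$\cW\le C\big(\sqrt g+N^{-1/8}\sqrt{\log N}\,\big).$$
In particular, $(\tX,\tL)\Rightarrow Y$ under the optimal strategy.
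\end{thm}
\begin{proof}
Let $F_i(y)$ be the optimal value when $i$ observations remain and the running maximum is $1-y$. Then $F_0=0$ and $F_i={\cal T}F_{i-1}$, where
$${\cal T}\varphi(y):=(1-y)\varphi(y)+\int_0^y\max\{\varphi(y),\,1+\varphi(y-w)\}\,\dd w$$
is a monotone operator. By (\ref{DP0}), ${\cal T}$ maps $F((i-1)y)$ to $F((i-1)y)+yF'((i-1)y)$, which is at least $F(iy)$ by concavity. Induction gives $F_N=F_N(1)\ge F(N)$.

For the other bounds we may assume $N$ large. We simulate the given strategy on a unit Poisson process in $\mathbb R_+\times[0,1]$. Let $S_i$ be the set of marks that the strategy would accept at step $i$, given the past, and let $p_i$ be its measure. Stage $i$ begins at time $\sigma_{i-1}$, with $\sigma_0=0$. It ends, at time $\sigma_i$, when an atom with mark in $S_i$ arrives or when $-p_i^{-1}\log(1-p_i)$ time units have passed, whichever comes first. (This limit is read as $1$ for $p_i=0$ and as $\infty$ for $p_i=1$.) In the first case, which has probability $p_i$, the atom is selected and its mark is declared the $i$th observation. In the second case the $i$th observation is drawn uniformly from the complement of $S_i$. The declared observations are then i.i.d.\ uniform.

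Given the past, the duration $d_i$ of stage $i$ has mean $1$. If $p_i\le\frac12$, then $d_i\le1+p_i$, and $d_i\ge1$ unless a selection occurs, so the variance is at most $2p_i$. If $p_i>\frac12$, then $d_i$ is dominated by an exponential variable with mean $2$. In both cases the conditional mean of $e^{\gamma(d_i-1)}$ is at most $1+C\gamma^2p_i$ for $|\gamma|\le\frac14$. With $\Lambda_i:=p_1+\dots+p_i$, it follows that
$$\exp\{\gamma(\sigma_i-i)-C\gamma^2\Lambda_i\}$$
is a supermartingale. So is $\exp\{(1-e^{-1})\Lambda_i-L(i/N)\}$. Also $\prob(L(1)\ge l)\le\binom Nl/l!\le(e^2N/l^2)^l$. Take $\gamma=\pm N^{-1/4}$ and apply the maximal inequality. Outside an event of probability $O(N^{-4})$ we obtain
\begin{equation}\label{good}
L(1)+\Lambda_N\le C\sqrt N,\qquad\max_{i\le N}|\sigma_i-i|\le d:=CN^{1/4}\log N.
\end{equation}

Stop the simulation at time $\nu:=N+d$, and make no selections after $\sigma_N$. After rescaling time, this is a strategy in the Poisson problem with parameter $\nu$. Its expected length is at least $\E L(1)-O(N^{-3})$. By (\ref{vprime}), $F(\nu)-F(N)\le CN^{-1/4}\log N$. Applied to the optimal strategy, these two facts give the upper bound on $F_N$. In general, since $F_N\ge F(N)$, the Poisson strategy has gap at most $g+CN^{-1/4}\log N$. Theorem \ref{main}(i) couples it with $Y$ to within the claimed error.

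On the event (\ref{good}), the pair $(X,L)$ of the fixed-size problem at time $t$ equals its Poisson counterpart at time $t'=\sigma_{\lfloor Nt\rfloor}/\nu$, and $|t'-t|\le Cd/N$. The change of centring and scale costs $O(N^{1/4}d/N)$. Since $Y_1$ is a Brownian bridge and $2Y_2-Y_1$ is a Brownian motion, $\sup_t|Y(t')-Y(t)|$ is $O((d/N)^{1/3})$ in $L^2$ on this event. The exceptional event contributes $O(1/N)$ in $L^2$, because $\|(\tX,\tL)\|\le CN$. All three errors are $O(N^{-1/8})$.
\end{proof}

We do not claim that the exponent $1/8$ is optimal. The first assertion and (\ref{Fexp}) give
$$F_N=\sqrt{2N}-\tfrac1{12}\log N+c^*+O(N^{-1/4}\log N),$$
with the same constant as in the Poisson problem. An expansion of $F_N$ with remainder $O(1)$ was obtained in \cite{Sek}.

\end{document}
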